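\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{conjecture}[Theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}{\operatorname{av}}

\begin{document}
\title{Orthogonal Matching Pursuit Can Need Nearly Quadratically Many Random Samples for a Fixed Sparse Trigonometric Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
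\maketitle

\begin{abstract}
Kunis and Rauhut conjectured that $M$ steps of Orthogonal Matching Pursuit (OMP) recover any given $M$-sparse trigonometric polynomial with probability $1-\epsilon$ from $O(M\log(D/\epsilon))$ random samples, where $D$ is the number of candidate frequencies. We disprove this. For the multivariate discrete Fourier transform we construct a fixed $M$-sparse polynomial, with $D\le 2M$, on which OMP fails with probability at least $\exp(-\mathrm{polylog}\,M)$ even when given $M^2/\mathrm{polylog}\,M$ samples. The quadratic bound obtained from coherence is therefore optimal up to logarithmic factors, also for non-uniform recovery. For general bounded orthonormal systems we obtain failure with probability tending to one.
\end{abstract}

\section{Introduction}

A trigonometric polynomial with $M$ non-zero coefficients among $D$ candidates can be reconstructed by Basis Pursuit, with probability $1-\epsilon$, from $O(M\log(D/\epsilon))$ random samples \cite{CRT,Ra07}. The basic greedy alternative is Orthogonal Matching Pursuit (OMP), which tries to find one frequency in each of $M$ steps. Tropp and Gilbert \cite{TG} showed that it does so for any fixed sparse vector from the same order of Gaussian measurements. Their proof needs independent columns, and a random Fourier matrix has only independent rows.

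Kunis and Rauhut \cite{KR} proved that $O(M\log(D/\epsilon))$ Fourier samples make the first step of OMP correct, and that $O(M^2\log(D/\epsilon))$ samples make all steps correct. On numerical evidence they expected the linear bound to hold for all steps. The question is raised again in \cite{NV,Ra08a}. The known obstruction \cite{Ra08b} does not apply to it, because there the signal is chosen after the samples are seen.

We show that the linear bound is false and that the correct power of $M$ is two. The counterexample lives on the grid $\Z_m^d$, where $m$ is any multiple of four and $d$ is a power of $\log M$. Its coefficients act as a program. On an event of quasi-polynomially small probability, the choices of OMP measure a part of the random Gram matrix and run a Boolean circuit on the measurements. They then select a set of frequencies correlated with one row of that matrix, and the frequency belonging to this row wins a step although it is not in the support. The construction does not cover univariate polynomials or continuous sampling, and it does not give a constant failure probability. We obtain the latter for a non-trigonometric orthonormal system.

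Section 2 states the results and compares them with earlier work. Section 3 contains the proofs, and Section 4 lists what remains open.

\section{Main Results}
\subsection{The Setting}

Let $\Gamma\subset\Z_m^d$, $D=|\Gamma|$, and
\[
f(x)=\sum_{k\in\Gamma}c_ke^{\ii k\cdot x},\qquad T=\{k:c_k\ne0\},\qquad M=|T|.
\]
The points $x_1,\dots,x_N$ are independent and uniform on $\frac{2\pi}m\Z_m^d$. This is the discrete model of \cite{KR}. Put $a_k=N^{-1/2}(e^{\ii k\cdot x_j})_{j\le N}$ and $r_0=\sum_kc_ka_k$.

At time $s=0,1,\dots$, OMP selects the index $k\in\Gamma$ with the largest \emph{score} $|\langle r_s,a_k\rangle|$. Ties are resolved by any fixed ordering of $\Gamma$. The residual $r_{s+1}$ is the component of $r_0$ orthogonal to all columns selected so far. We say that OMP \emph{fails} if one of its first $M$ selections lies outside $T$. In that case it does not return $f$ after $M$ steps. The same definitions apply to any orthonormal system sampled from its underlying probability measure.

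\subsection{Previous results for OMP}

\begin{Theorem}[{\cite[Theorems 2.4 and 2.7]{KR}}]\label{thm:KR}
If $N\ge CM\log(2D/\epsilon)$, then the first selection lies in $T$ with probability at least $1-\epsilon$. If $N\ge CM^2\log(2D/\epsilon)$, then with probability at least $1-\epsilon$ OMP recovers every $M$-sparse polynomial in $M$ steps.
\end{Theorem}

The following statement is put forward after Theorem 2.4 of \cite{KR}; see also Section 5 there.

\begin{conjecture}\label{conj}
There is an absolute constant $C$ such that, for each fixed $f$ and $N\ge CM\log(2D/\epsilon)$, OMP fails with probability at most $\epsilon$.
\end{conjecture}

\subsection{Lower bounds for a fixed polynomial}

\begin{Theorem}\label{thm:main}
There is an absolute constant $A$ such that the following holds for all sufficiently large $M$. Let $m$ be a multiple of $4$, let $d\ge(\log M)^A$, and let
\begin{equation}\label{range}
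M(\log M)^A\le N\le M^2(\log M)^{-A}.
\end{equation}
Then there are a set $\Gamma_0\subset\Z_m^d$ with $|\Gamma_0|\le2M$ and a polynomial $f$ with exactly $M$ frequencies, all in $\Gamma_0$, such that for every $\Gamma\supset\Gamma_0$
\[
\P(\text{OMP fails on }f)\ge\exp\big(-(\log M)^A\big).
\]
\end{Theorem}

The polynomial depends on $M$ and $N$ but not on the sampling points. At the upper end of \eqref{range}, Conjecture \ref{conj} with $\Gamma=\Gamma_0$ predicts a failure probability of $\exp(-M^{1-o(1)})$. No change of logarithmic factors repairs the conjecture.

\begin{corollary}\label{cor}
Suppose that $C,a,b$ are constants such that $N\ge CM^a\log^b(2D/\epsilon)$ implies, for each fixed $f$, failure probability at most $\epsilon$. Then $a\ge2$. This holds even if the implication is assumed only for $\Gamma=\Z_4^d$, $d\ge1$, and $\epsilon=1/D$.
\end{corollary}
\begin{proof}
Take $d=\lceil(\log M)^A\rceil$ and $N=\lfloor M^2(\log M)^{-A}\rfloor$. The failure probability in Theorem \ref{thm:main} exceeds $4^{-d}$, while $\log(2D/\epsilon)=O((\log M)^A)$.
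\end{proof}

By Theorem \ref{thm:KR} the exponent $a=2$ is attained. Recovery theorems for Fourier sampling are usually proved for all bounded orthonormal systems. In that class failure can be made typical.

\begin{Theorem}\label{thm:bos}
For each large $M$ there are an orthonormal system of $M+1$ functions of modulus one and a linear combination $f$ of $M$ of them with the following property. Uniformly for $N$ in the range \eqref{range}, OMP fails on $f$ with probability $1-o(1)$ as $M\to\infty$.
\end{Theorem}

\subsection{Related Work}

{\bf Signals depending on the samples.} Rauhut \cite{Ra08b} showed that below order $M^{3/2}$ samples there is typically a coefficient vector, built from the sampling set, on which the first step is wrong. For a fixed signal the first step is correct by Theorem \ref{thm:KR}. In our examples OMP builds a bad coefficient vector itself, as the part of $c$ it has not yet selected.

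{\bf Additional iterations.} Under the restricted isometry property OMP recovers all $M$-sparse vectors in $O(M)$ steps, some of which may be wrong \cite{Zh}. Random Fourier matrices have this property with $M\,\mathrm{polylog}\,D$ rows; see \cite{HR} and the recent improvement \cite{BIK}. Our results show that the additional steps cannot be dispensed with in general, even for one signal. For Gaussian matrices they can \cite{TG,FR}.

{\bf Ideas used in the proof.} We follow \cite{TG} in studying the run restricted to $T$. The effect we exploit is a form of the Onsager reaction term of message passing algorithms, and its analysis by Gaussian conditioning is in the spirit of \cite{BM}. Cosets of subgroups are the classical extremal examples in Fourier sampling \cite{CRT,BLLMR}. Simulation of circuits by greedy dynamics is familiar from the theory of local search \cite{SY}, where the interactions may be designed freely. Here almost all of them are random.

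\section{Proofs}

Throughout, $\ell=\log M$, the number $M$ is large, and $C$ denotes absolute constants. ``With high probability'' means with probability $1-o(1)$. We write $a\pm b$ for a number within $b$ of $a$. We use two published inequalities.

\begin{Theorem}\label{thm:tools}
{\rm(a) (Matrix Bernstein inequality \cite{Tr}.)} If $X_j$ are independent centered Hermitian $q\times q$ matrices with $\|X_j\|\le B$ and $\|\sum\E X_j^2\|\le v$, then
$\P(\|\sum X_j\|\ge x)\le2q\exp(-x^2/(2v+2Bx/3))$.

{\rm(b) (Zaitsev \cite{Za}, as stated in \cite[(1.1)]{BeMa}.)} Let $S$ be a sum of independent centered vectors in $\R^q$ of length at most $B$, and let $\delta>0$. Then $S$ can be coupled with a centered Gaussian vector $Z$ of the same covariance so that $\P(|S-Z|>\delta)\le Cq^2\exp(-\delta/(Cq^2B))$.
\end{Theorem}

For a path of vectors $v=(v^s)_{0\le s\le M}$ put $v^*_\alpha=\max_s|v^s_\alpha|$ and
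\[
[v]^2=\|v^0\|^2+\max_{s_0<s_1<\cdots}\ \sum_j\|v^{s_j}-v^{s_{j-1}}\|^2 .
\]
Clearly $[Kv]\le\|K\|[v]$ for every matrix $K$. We have the Rademacher--Menshov inequality
\begin{equation}\label{RM}
\|v^*\|\le C\ell\,[v].
\end{equation}
Indeed, $[0,s]$ is a union of dyadic intervals of different lengths. So $v^*_\alpha$ is at most $|v^0_\alpha|$ plus the sum, over the $O(\ell)$ lengths, of the square function of the increments of that length.

The next lemma controls the projection step, whatever the order of selection.

\begin{lemma}\label{lem:lin}
Let $E_{\alpha\alpha'}=\langle a_{\alpha'},a_\alpha\rangle-\delta_{\alpha\alpha'}$ for $\alpha,\alpha'\in\Gamma_0\supset T$, and assume $\|E\|\le1/2$. Select the elements of $T$ in any order. Let $T_s$ consist of the first $s$ of them, and put $c^s=c\one_{T\setminus T_s}$. There is a path $e$ with $[e]\le C\ell\|E\|^2\|c\|$ such that
\[
\langle r_s,a_\alpha\rangle=c_\alpha+(Ec^s)_\alpha+e^s_\alpha\qquad(\alpha\in\Gamma_0\setminus T_s).
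\]
\end{lemma}
\begin{proof}
Write $r_s=\sum v^s_\alpha a_\alpha$, where $v^s=c^s+w^s$ and $w^s$ is supported on $T_s$. The identity holds with $e^s=Ew^s$. Increments of $r_s$ over disjoint time intervals are orthogonal, so $[v]\le C\|c\|$. Hence $F=(Ev)^*$ satisfies $\|F\|\le C\ell\|E\|\|c\|$. For $s<s'$ and $\Delta=T_{s'}\setminus T_s$, the normal equations give
\[
w^s-w^{s'}=(\Id+E_{T_{s'}T_{s'}})^{-1}\one_\Delta(c+Ev^s)-\one_\Delta c .
\]
The norm of this vector is at most $2\|E\|\|\one_\Delta c\|+2\|\one_\Delta F\|$. Summing squares over disjoint sets $\Delta$ gives $[w]\le C\ell\|E\|\|c\|$.
\end{proof}

We also need a consequence of the Gaussian change of variables formula (compare \cite{Ramer}).

\begin{lemma}\label{lem:gauss}
Let $Z$ be standard Gaussian in $\R^q$, and let $F:\R^q\to\R^q$ be smooth with $\|DF\|_{\rm HS}\le\delta$ everywhere. If $|\lambda|\delta\le1/2$, then
\[
\E\exp\Big(\lambda\big(\langle Z,F(Z)\rangle-\tr DF(Z)\big)-\lambda^2\big(\tfrac12|F(Z)|^2+\delta^2\big)\Big)\le1 .
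\]
\end{lemma}
\begin{proof}
The map $z\mapsto z-\lambda F(z)$ is a diffeomorphism. Therefore
\[
\E\big[\exp(\lambda\langle Z,F\rangle-\lambda^2|F|^2/2)\det(\Id-\lambda DF)\big]=1.
\]
The power series of the logarithm gives $\log\det(\Id-\lambda DF)\ge-\lambda\tr DF-\lambda^2\delta^2$.
\end{proof}

In both proofs we consider OMP \emph{restricted to $T$}, that is, run with $\Gamma=T$. If at some time $s<M$ of this run an index outside $T$ has a larger score than all indices in $T$, then the unrestricted algorithm fails at or before that time.

\subsection{Proof of Theorem \ref{thm:bos}}

Let $w,\varepsilon_1,\dots,\varepsilon_M$ be independent random signs. Put $\theta=1$ if $w=1$ and $\theta=\ii$ otherwise. Let $q=\lceil M/\ell^5\rceil$ and $F=\frac12\sum_{k>q}\varepsilon_k$. With $\sgn0=1$, the functions
\[
\varphi_0=w\sgn F,\qquad\varphi_k=\theta\varepsilon_k\quad(1\le k\le q),\qquad\varphi_k=\varepsilon_k\quad(q<k\le M)
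\]
are orthonormal and unimodular. Take $f=\sum_{k=1}^q\varphi_k+F$ and put $\lambda=\sqrt{M/N}\le\ell^{-A/2}$.

By Bernstein's inequality, with high probability $\|E\|\le\ell\lambda$, the submatrix indexed by $1,\dots,q$ has norm at most $\ell\sqrt{q/N}$, and $\max_k|E_{0k}|\le\ell/\sqrt N$. Also $|\langle r_0,a_0\rangle|\le1$ with high probability, since this variable is centered with variance at most $\lambda^2$. For $1\le k\le q$ consider
\[
\xi_k=\tfrac12\re\sum_{l>q}E_{kl}=\frac1N\sum_{j:\,w(x_j)=1}(\varepsilon_kF)(x_j),\qquad
\re E_{0k}=\frac1N\sum_{j:\,w(x_j)=1}(\varepsilon_k\sgn F)(x_j).
\]
Given the samples of $w$ and $F$, the pairs $(\xi_k/\lambda,\sqrt N\re E_{0k})$ are independent and identically distributed Rademacher sums with uniformly small coefficients. Their variances tend in probability to $1/8$ and $1/2$, and their covariance to $(8\pi)^{-1/2}$. By the central limit theorem and the law of large numbers, with high probability the empirical distribution of the $\xi_k/\lambda$ is asymptotically $\mathcal N(0,1/8)$, and
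\begin{equation}\label{bos}
\sum_{k\le q:\ \xi_k>0}\re E_{0k}\ge\frac q{C\sqrt N},\qquad\sum_{k=1}^q(\re E_{0k})^2\le\frac qN .
\end{equation}

In the restricted run put $z^s=Ec^s+e^s$. Then $\|z^*\|\le C\ell^2\lambda\sqrt M$. Thus $z^*_k\le\ell^5\lambda$ for all but $o(q)$ indices, and, for large $A$, $z^*_k\le1/5$ for all but $q/\ell^{10}$ indices. We follow the run as long as some $1\le k\le q$ with $z_k^*\le1/5$ is unselected. During this time an index $k>q$ can be selected only if $z^*_k>1/5$.

On the indices $1,\dots,q$, the difference $\re z^s_k-\xi_k$ comes from the coefficients with index at most $q$, from the selected indices above $q$, and from $e^s$. By \eqref{RM} its maximal function has norm at most
\[
C\ell^2q/\sqrt N+C\ell^{-3}\lambda\sqrt q+C\ell^4\lambda^2\sqrt M=o(\lambda\sqrt q).
\]
So all but $o(q)$ of these indices have score $1+\xi_k+o(\lambda)$ for as long as they are unselected. Let $s$ be the time at which the $\lceil q/2\rceil$-th such index is selected. The largest score in $T$ is then $1+o(1)$, and $T_s\cap\{1,\dots,q\}$ differs from $\{k:\xi_k>0\}$ in $o(q)$ elements. Lemma \ref{lem:lin}, \eqref{bos} and the Cauchy--Schwarz inequality give
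\[
\re\langle r_0-r_s,a_0\rangle\ge\Big(\frac1C-o(1)\Big)\frac q{\sqrt N}-\frac q{\ell^9\sqrt N}-C\ell^4\lambda^2\sqrt M .
\]
By \eqref{range} the right side tends to infinity. Hence the index $0$ has the largest score at time $s$. \qed

\subsection{Proof of Theorem \ref{thm:main}: the polynomial}

We first describe the idea informally. Suppose that OMP chooses, among many characters with the same square $\theta^2$, those with the largest $\re\langle r,a\rangle$. The mean of the chosen columns is then proportional to $r+\theta^2\bar r$. This caused the failure in the last proof. When $\theta^2$ is a character, the effect is instead to make a shifted copy of the set of selected frequencies visible in the scores. The copy is stronger than the random fluctuations if only a small fraction of a large pool is chosen. The rest of the pool causes no fluctuations, because we give it constant coefficients on cosets of a subgroup, so that it vanishes at most sampling points. The few remaining points are conditioned to act as a clock. Shifted copies and thresholds suffice to evaluate a circuit.

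\paragraph{The circuit.} Let $H_0=\Z_2^{2\nu}$ with $1\le\nu\le\ell$, and use the normalized inner product on $H_0$. With the unit vectors $e_j$ define
\[
U_jg(k)=\tfrac12\big(g(k)+g(k+e_{2j-1})+g(k+e_{2j})-g(k+e_{2j-1}+e_{2j})\big),\qquad U=U_1\cdots U_\nu .
\]
These are convolution operators with multipliers $\pm1$. The function $2^\nu U\delta_0$ takes the values $\pm1$ on $H_0$.

A \emph{circuit} is an ordered list of wires. The first is the input wire $\inn$, and the others are \emph{gates}. A gate $z$ comes with two earlier wires $z^1,z^2$ and shifts $h^1,h^2\in H_0$. It imposes on Boolean functions on $H_0$ the equation
\begin{equation}\label{nor}
I_z(k)=\big(1-I_{z^1}(k+h^1)\big)\big(1-I_{z^2}(k+h^2)\big).
\end{equation}

\begin{lemma}\label{lem:circuit}
There are an absolute constant $C_0\ge12$ and a circuit with at most $\ell^{C_0}$ wires with the following property. Let $g:H_0\to\R$ satisfy $\|U_{j+1}\cdots U_\nu g\|_\infty\le\ell$ for $0\le j\le\nu$. Suppose that Boolean functions $I_z$ satisfy each equation \eqref{nor} outside a fraction $\ell^{-C_0}$ of $H_0$, and that $\langle I_\inn,Ug\rangle\ge1/4$. Then $|\langle I_z,g\rangle|\ge\ell^{-4}$ for some gate $z$.
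\end{lemma}
\begin{proof}
Choose $a$ with $\ell^3\le2^a<2\ell^3$. Encode the multiples of $2^{-a}$ in $[-2^a,2^a)$ by $2a+1$ bits in two's complement. Every bit string encodes such a number, as a linear combination of the bits with coefficients of total modulus at most $4\ell^3$. Let $\{v\}$ be $v$ rounded toward zero to a multiple of $2^{-a}$ if $|v|<2^a$, and $0$ otherwise. Then $|\{v\}|\le|v|$ and $|v-\{v\}|\le\ell^{-3}(1+v^2)$.

Starting from $f_0=I_\inn$, stage $j$ of the circuit computes the bits of $f_j=\{U_jf_{j-1}\}$. Each bit of $f_j(k)$ is a Boolean function of $O(\log\ell)$ bits of $f_{j-1}$ at four shifts of $k$. It is therefore computed by $\ell^{O(1)}$ NOR gates, which use non-zero shifts only to read the previous stage. Let $\ell^{C_1}$ bound the total number of wires, and put $C_0=C_1+12$.

For the given $I_z$, the encoded functions satisfy $f_j=\{U_jf_{j-1}\}$ outside a fraction $\ell^{-12}$ of $H_0$. So $\|f_j-\{U_jf_{j-1}\}\|\le4\ell^{-3}$, and $\|f_j\|\le2$ by induction. With $g_j=U_{j+1}\cdots U_\nu g$ we have $\langle U_jf_{j-1},g_j\rangle=\langle f_{j-1},g_{j-1}\rangle$. Consequently
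\[
|\langle f_j,g_j\rangle-\langle f_{j-1},g_{j-1}\rangle|\le\ell\,(5\ell^{-3}+4\ell^{-3}).
\]
Thus $\langle f_\nu,g\rangle\ge1/5$, and one of the bits of $f_\nu$ has the required property.
\end{proof}

\paragraph{Parameters.} Let $R=\lceil\ell^{A_0}\rceil$, where $A_0$ is a sufficiently large absolute constant, and put
\[
\kappa=R^{-15},\quad G=R^{75},\quad Y=R^{120},\quad L=R^{125},\quad\sigma^2=L/32,\quad\rho=R^{-1000},\quad\Lambda=\rho^{-3}.
\]
Let $n=4^{\nu+1}$ be the largest power of $4$ not exceeding $M/(R^3L)$, and let $\tau=\sqrt{n/N}$. If $A$ is large in terms of $A_0$, then \eqref{range} gives
\begin{equation}\label{tau}
\tau\le\Lambda^{-20},\qquad\tau\sqrt n\ge\Lambda .
\end{equation}
Let $\beta=\sqrt{\log R}$. Fix a smooth $\Phi$ that equals $0$ on $(-\infty,\beta]$ and $1$ on $[\beta+\kappa,\infty)$, with $0\le\Phi'\le2/\kappa$. For a standard normal $Z$ put $\eta=\E\Phi(Z)$ and $\eta'=\E\Phi'(Z)=\E Z\Phi(Z)$. Then $1/R\le\eta\le1/2$ and $\eta'\ge\beta\eta$. Finally, set
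\begin{equation}\label{gamma}
B=\Big\lceil\frac{\sigma^2}{1000\,\eta G}\Big\rceil,\qquad\gamma=\frac{BG\eta'}{2\sigma}\ge\frac{\beta\sigma}{2000}.
\end{equation}
In units of $\tau$, the noise in a gate will be of size $\sigma$ and the signal of size $\gamma$.

\paragraph{Frequencies.} The functions $e^{\ii(m/4)x^{(j)}}$ of the coordinates $x^{(j)}$ of a sampling point are independent and uniform on $\{\pm1,\pm\ii\}$. Denote the first $2\nu+2$ of them by $\zeta_1,\dots,\zeta_{2\nu+2}$. Let $H=\Z_2^{2\nu+2}$, which contains $H_0$ as a subgroup of index $4$. The operators $U_j$ act on functions on $H$ by the same formula. The \emph{cell} $\omega(x)\in H$ of a point is defined by $\zeta_j^2=(-1)^{\omega_j}$. Write $\chi_\omega(k)=(-1)^{\omega\cdot k}$. For $h\in H$ put $\zeta^h=\prod_{h_j=1}\zeta_j$, so that $(\zeta^h)^2=\chi_{\omega(x)}(h)$.

A \emph{block} $b$ has a \emph{tag} $\theta_b$ and consists of the $n$ \emph{sites} $(b,k)$, $k\in H$. The site $(b,k)$ stands for the function $\theta_b(x)\chi_{\omega(x)}(k)$. This is a character times a unimodular constant. Such constants do not affect OMP, so we use these functions as our basis. Each block also has a \emph{pattern} $p_b:H\to\R$.

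Take the circuit of Lemma \ref{lem:circuit} and add an extra wire $*$. The blocks are listed below. Each new subscript of $\zeta$ denotes a new coordinate, and $y$ runs over a set of $Y$ \emph{copies}.
\begin{center}
\begin{tabular}{lll}
block & tag & pattern\\ \hline
register $(z,y)$, $z\ne*$ a wire & $\zeta_z^2\zeta_y^2$ & $1$\\
mediator $b$ of gate $z$ and class $(z',h,\varepsilon)$ & $\sqrt\varepsilon\,\zeta_b^2\zeta_z\zeta_{z'}\zeta^h$ & $1$\\
clock $b$ & $\zeta_b^2$ & $1$\\ \hline
register $(*,y)$ & $\zeta_*^2\zeta_y^2$ & $-\frac12\one_{H_0}$\\
source $a$ (there are $L$ of them) & $\zeta_a^2$ & $2^{\nu-1}U\delta_0$\\
target $(z,a)$, $z$ a gate, $a$ a source & $\zeta_z^2\zeta_\inn^2\zeta_a^2$ & $0$\\
idle block $b$ & $\zeta_b^2$ & $0$
\end{tabular}
\end{center}
Blocks of the first three kinds are \emph{active} and the others are \emph{passive}. A gate $z$ has the three classes $(*,0,1)$, $(z^1,h^1,-1)$ and $(z^2,h^2,-1)$. Each class has $B$ batches of $G$ mediators. Idle blocks only serve to make the sparsity exactly $M$.

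\paragraph{Phases.} Phase $i$ has a set $W_i$ of blocks, a quota $q_i$, two clocks $\mathsf u_i,\mathsf v_i$, and a set $V_i$ of blocks to be discarded. The phases come in the following order.
\begin{itemize}
\item For each $y$ there is a phase with $W_i=\{(\inn,y)\}$ and $q_i=3/10$.
\item The gates $z$ are then treated in order. First each batch of $z$ is the set $W_i$ of a \emph{mediator phase}, with $q_i=\eta G$. Then for each $y$ there is a phase with $W_i=\{(z,y)\}$ and $q_i=3/10$.
\end{itemize}
In the last phase of a gate, $V_i$ consists of all mediators of that gate. Otherwise $V_i$ is empty.

Let $Q$ be the total number of blocks. For $\mu\in\R^Q$ write $w_i=\sum_{b\in W_i}\mu_b$, $u_i=\mu_{\mathsf u_i}$, $v_i=\mu_{\mathsf v_i}$ and $v_0=1$. Define
\[
\Psi(\mu)=\sum_i\Big[(v_{i-1}-1)w_i+u_i(w_i-q_i)+v_i\Big(\frac{10Q}\rho u_i-2w_i-1-4\sum_{b\in V_i}(1-\mu_b)\Big)\Big].
\]
The \emph{level} of block $b$ is $\lambda_b(\mu)=\partial\Psi/\partial\mu_b$. Let $J$ be the Hessian of $\Psi$. It is a constant symmetric matrix with zero diagonal and entries of modulus at most $10Q/\rho$. Moreover $J_{ab}=0$ unless both blocks are active and one of them is a clock.

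\paragraph{Coefficients.} On active blocks put
\[
c_{(b,k)}=1+\tau\Lambda\,\lambda_b(1,\dots,1).
\]
On the other non-idle blocks put $c_{(b,k)}=p_b(k)$. There are at most $R^2L$ non-idle blocks, with at most $M/R$ sites. Give the coefficient $\tau$ to as many idle sites as are needed to reach $|T|=M$, using as few idle blocks as possible. The remaining idle sites get the coefficient $0$.

Let $\Gamma_0$ be the set of all sites. Then $|\Gamma_0|\le2M$, $Q\le5R^3L$ and $|c-p|\le\tau\Lambda^2$ at every site, and at most $\ell^A$ coordinates have been used.

\subsection{Proof of Theorem \ref{thm:main}: the Gram matrix}

From now on the \emph{mass} of a set of sites is its cardinality divided by $n$, and $\|v\|^2=n^{-1}\sum_\alpha|v_\alpha|^2$. For a function $g$ on $H$ let $\av g$ be its mean, $\tilde g=g-\av g$, and $\hat g(\omega)=\av(g\chi_\omega)$. The matrix $E$ of Lemma \ref{lem:lin} acts cell by cell:
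\[
\widehat{(Ev)_a}(\omega)=\sum_bE_{ab}(\omega)\hat v_b(\omega),\qquad E_{ab}(\omega)=\tau^2\sum_{j:\,\omega(x_j)=\omega}(\bar\theta_a\theta_b)(x_j)-\delta_{ab}.
\]
We use the same notation for other operators of this form. Let $J_0$ be the operator given by $J$ in cell $0$ and by zero in the other cells.

For $a\neq b$, the tag $\theta_a$ differs from both $\theta_b$ and $\bar\theta_b$ in a coordinate other than $\zeta_1,\dots,\zeta_{2\nu+2}$. In particular $\bar\theta_a\theta_b$ has mean zero on every cell.

We apply Theorem \ref{thm:tools}(b) in the following form. Let $S$ be a sum of independent centered vectors of length at most $\tau Q$ in dimension at most $Q^2$. Suppose that its covariance $\Sigma'$ satisfies $\|\Sigma'-\Sigma\|\le\tau^{1/2}$. Then $S$ can be coupled with $Z\sim\mathcal N(0,\Sigma)$ so that
\begin{equation}\label{couple}
\P(|S-Z|>\Lambda^{-2})\le\exp(-\Lambda^5).
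\end{equation}
This follows from \eqref{tau} and $\|\Sigma'^{1/2}-\Sigma^{1/2}\|\le\|\Sigma'-\Sigma\|^{1/2}\le\Lambda^{-5}$.

\begin{lemma}\label{lem:plant}
There is an event $\mathcal E$ of probability at least $\exp(-\Lambda^4)$ on which cell $0$ contains $\lfloor\tau^{-2}\rfloor$ samples and $\|E(0)+\tau\Lambda J\|\le\tau/\Lambda$. It depends only on which samples lie in cell $0$ and on their values.
\end{lemma}
\begin{proof}
The prescribed number of samples occurs with probability at least $\tau/C$. Condition on this. List the characters $\bar\theta_a\theta_b$, $a\ne b$, of the subgroup $\{\omega(x)=0\}$, up to conjugation and constant factors. A clock has a coordinate of its own, so a pair containing a clock shares its character with no other pair. We may therefore prescribe the value $-\Lambda J_{ab}$ for these characters, and $0$ for all others.

Let $S$ be $\tau$ times the sum, over the samples in cell $0$, of the real and non-zero imaginary parts of the listed characters. Its covariance is within $\tau^2$ of a diagonal matrix with diagonal entries $1$ and $1/2$. The corresponding Gaussian vector has all coordinates within $\Lambda^{-2}$ of the prescribed values with probability at least $\exp(-CQ^4\Lambda^2/\rho^2)\ge\exp(-\Lambda^3)$. By \eqref{couple}, with at least half this probability all entries of $E(0)/\tau+\Lambda J$ have modulus at most $4\Lambda^{-2}$.
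\end{proof}

\emph{From now on we condition on $\mathcal E$ and on the samples in cell $0$.} The other samples remain independent and uniform outside cell $0$. It suffices to show that OMP now fails with high probability.

For a mediator phase $i$, let $\mathcal A_i$ be the set of all blocks except the targets and the mediators of phases $i,i+1,\dots$.

\begin{lemma}\label{lem:K}
On an extension of the probability space there are a filtration $(\F_i)_{i\ge0}$ and real symmetric matrices $K(\omega)$, with $K(0)=0$, such that the following holds.
\begin{itemize}
\item[(a)] Consider the values $\zeta_b(x_j)$ with $b$ a mediator of a phase later than $i$ and $\omega(x_j)\ne0$. They are independent of $\F_i$. All other values of the coordinates $\zeta$ are $\F_i$-measurable.
\item[(b)] The entries $K_{oa}(\omega)$, with $o$ a register, $a$ a source and $\omega\ne0$, are independent standard Gaussians.
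\item[(c)] Let $i$ be a mediator phase of gate $z$ and class $(z',h,\varepsilon)$. The rows $(K_{ba}(\omega))_{a\in\mathcal A_i}$, for $b\in W_i$ and $\omega\ne0$, are $\F_i$-measurable and independent of each other and of $\F_{i-1}$. They are centered Gaussian, with a covariance $\Sigma(\omega)\le\Id$ that does not depend on $b$. For a source $a$, a register $o=(z,y)$ and any $a'\in\mathcal A_i$,
\begin{equation}\label{cov}
\Sigma_{aa'}(\omega)=\tfrac12\delta_{aa'},\qquad\Sigma_{oa'}(\omega)=\tfrac12\delta_{oa'}+\tfrac12\varepsilon\chi_\omega(h)\,\delta_{(z',y),a'} .
\end{equation}
\item[(d)] With high probability,
\[
\|E\|\le\tau\Lambda^2,\qquad\|\re E-\tau(K-\Lambda J_0)\|\le\tau/\Lambda,\qquad\|K_{WW}\|\le2\ell\sqrt{|W|},
\]
where $W$ is the set of all blocks, the set of all registers, or any $W_i$.
\end{itemize}
\end{lemma}
\begin{proof}
The expected number of samples in a cell $\omega\ne0$ is $\tau^{-2}+O(1)$. By Bernstein's inequality, $\|E_{WW}(\omega)\|\le\tau\ell\sqrt{|W|}$ for all $\omega\ne0$ and all the listed sets $W$, with high probability.

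Given the cells of the samples, apply \eqref{couple} in each cell $\omega\ne0$ to the vector $(E_{oa}(\omega)/\tau)$ indexed by registers and sources. The characters $\theta_o\theta_a$ are real and distinct, so we can take $\Sigma=\Id$. This defines the entries in (b), which we include in $\F_0$.

For $b$ as in (c) we have $\theta_b^2=\varepsilon\zeta_z^2\zeta_{z'}^2\chi_{\omega}(h)$ on cell $\omega$, and
\[
\re(\bar\theta_b\theta_a)\re(\bar\theta_b\theta_{a'})=\tfrac12\re(\theta_a\bar\theta_{a'})+\tfrac12\theta_b^2\re(\theta_a\theta_{a'}).
\]
Let $\Sigma_{aa'}(\omega)$ be the mean of this expression over the cell. The first term contributes $\frac12\delta_{aa'}$. The second has mean zero except in two cases. If $\{a,a'\}=\{(z,y),(z',y)\}$ for some $y$, it equals $\frac12\varepsilon\chi_\omega(h)$. If $a=a'$ is a mediator with the same two wires as $b$, it equals $\pm\frac12$. This proves \eqref{cov} and $\Sigma\le\Id$.

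Given $\F_{i-1}$, the vector $(\re E_{ba}(\omega)/\tau)_{a\in\mathcal A_i}$ is a Rademacher sum in the signs $\zeta_b^2(x_j)$. Different pairs $(b,\omega)$ use different signs. By Bernstein's inequality, with high probability all the conditional covariances are within $2Q\ell\tau\le\tau^{1/2}$ of $\Sigma(\omega)$. Apply \eqref{couple} conditionally, with independent auxiliary randomness for each $(b,\omega)$, to define the rows in (c).

In either construction, use an independent Gaussian vector if the covariance condition is violated. Extend $K$ by symmetry, and let all remaining entries with $\omega\ne0$ equal $\re E_{ab}(\omega)/\tau$. Then (d) follows from \eqref{couple}, a union bound, and Lemma \ref{lem:plant}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: the order of selection}

To keep track of independence we use a \emph{locked run}. Put $t_1=0$. Let $t_i$ be the first time $s\ge t_{i-1}$ at which the unselected sites of $\mathsf u_{i-1}$, $\mathsf v_{i-1}$ and $V_{i-1}$ have total mass at most $\rho^3$. The locked run is OMP restricted to $T$, except that the mediators of phase $i$ are \emph{locked}, and cannot be selected, at times $s<t_i$. This rule enumerates all of $T$.

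The coefficients of a mediator block are constant, so its contribution to $f$ vanishes outside cell $0$. Hence
\begin{equation}\label{meas}
\text{$t_i$ and the locked run up to time $t_i$ are $\F_{i-1}$-measurable.}
\end{equation}
Consider $\langle r_s,a_{(b,k)}\rangle$ for a locked block $b$. The contribution of cell $0$ does not depend on $k$. By \eqref{meas}, the contribution of the other cells is conditionally a Rademacher sum of variance at most $C\tau^2Q$. By Hoeffding's inequality, with high probability
\begin{equation}\label{locked}
\text{at all times, the scores within any locked block differ by at most $\tau Q$.}
\end{equation}
The rest of this subsection is deterministic. We assume \eqref{locked} and the bounds in Lemma \ref{lem:K}(d).

Let $p^s$ be the pattern $p$ with the sites selected before time $s$ set to zero, and let $\xi^s=Kp^s$. Lemma \ref{lem:lin} gives, for every unselected site $\alpha$,
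\begin{equation}\label{rem}
\re\langle r_s,a_\alpha\rangle=c_\alpha-\tau\Lambda(J_0p^s)_\alpha+\tau\xi^s_\alpha+\tau\varrho^s_\alpha,\qquad[\varrho]\le C\sqrt Q/\Lambda .
\end{equation}
Here $\tau\varrho^s$ collects $\re E(c^s-p^s)$, $\re e^s$, and the error in Lemma \ref{lem:K}(d) applied to $p^s$. We also have $[\xi]\le C\ell Q$, and the path $Ec^s+e^s$ satisfies $[\,\cdot\,]\le C\tau\Lambda^2\sqrt Q$.

Call a site \emph{regular} if at all times $|\varrho^s_\alpha|\le1/2$, $|\xi^s_\alpha|\le\rho\Lambda$ and $|(Ec^s+e^s)_\alpha|\le\tau\Lambda^3$. By \eqref{RM}, the irregular sites have mass at most $\rho^3$. Regular passive sites have scores at most $3/4$. An unselected regular site $\alpha$ in an active block $b$ has score
\begin{equation}\label{score}
1+\tau\big(\Lambda\lambda_b(\mu^s)+\xi^s_\alpha\pm1\big)=1+o(1),
\end{equation}
where $\mu^s_a$ is the mass selected in block $a$. We used here that $\av p^s_a=1-\mu^s_a$ for active $a$, and that $|1+z|=1+\re z+O(|z|^2)$.

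\begin{lemma}\label{lem:clock}
There are times $0=s_0<s_1<\cdots$, with phase $i$ occupying the times $s_{i-1}\le s<s_i$, such that the following holds.
\begin{itemize}
\item[(a)] The regular sites selected in phase $i$ are all remaining regular sites of $\mathsf u_i,\mathsf v_i,V_i$, together with a subset of $W_i$ of mass $q_i+O(\rho)$.
\item[(b)] We have $t_i\le s_{i-1}$. The regular sites selected between these two times lie in $\mathsf u_{i-1},\mathsf v_{i-1},V_{i-1}$. From $t_i$ until the last regular selection from $W_i$ in phase $i$, the mass selected outside $W_i$ is $O(\rho)$.
\item[(c)] Until the end of the last phase, the locked run coincides with OMP restricted to $T$.
\end{itemize}
\end{lemma}
\begin{proof}
In this proof we count only regular sites in $\mu^s$. This changes each level by at most $\rho$. Call an active block \emph{open} if it is unlocked and has an unselected regular site. By \eqref{score}, if there is an open block, then a regular site can be selected only from an open block whose level is within $O(\rho)$ of the highest open level.

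We use induction on $i$. The previous phase is complete at time $s_{i-1}$, so $t_i\le s_{i-1}$ and $W_i$ is unlocked. As long as the regular selections stay in $W_i,\mathsf u_i,\mathsf v_i,V_i$, the levels are
\begin{align*}
W_i&:\ u_i-2v_i+O(\rho^3), & \mathsf u_i&:\ w_i-q_i+10Qv_i/\rho,\\
V_i&:\ -1+4v_i+O(\rho^3), & \mathsf v_i&:\ 10Qu_i/\rho-2w_i-1-4\textstyle\sum_{b\in V_i}(1-\mu_b).
\end{align*}
Later sets $W_j$ have level at most $v_i-1$. All other open blocks have level at most $-1/4$.

Consider first the stage in which $\max(u_i,v_i)<\rho$. The level of $W_i$ is $O(\rho)$. Comparison with $\mathsf u_i$ shows that a regular site of $W_i$ is selected only while $w_i\le q_i+O(\rho)$. Since $q_i\le|W_i|/2$, some block of $W_i$ stays open. So the regular selections lie in $W_i,\mathsf u_i,\mathsf v_i$. When $u_i=v_i=0$ the level of $\mathsf v_i$ is at most $-1$. The first regular clock site selected therefore lies in $\mathsf u_i$, and at that time $w_i\ge q_i-O(\rho)$.

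In the second stage $\max(u_i,v_i)\ge\rho$. Mass at least $\rho$ in either clock raises the level of the other above $2$. Hence an open clock has level above $2$ until both clocks are exhausted. After that $V_i$ has level above $2$. All other open blocks have level at most $1$ throughout. So exactly the remaining regular sites of $\mathsf u_i,\mathsf v_i,V_i$ are selected, and we let $s_i$ be the time at which this is complete. This proves (a). The time $t_{i+1}$ falls after the first stage, and (b) follows.

At every time of phase $i$ a locked block belongs to a later $W_j$. Its level is at least $1/2$ below that of some open block. It contains a regular site, so by \eqref{score} and \eqref{locked} none of its sites has the largest score in $T$. This proves (c).
\end{proof}

For $b\in W_i$ let $I_b$ be the indicator of the regular sites of $b$ selected in phase $i$. Lemma \ref{lem:clock} describes the state at time $t_i$. Outside a set of mass $O(\rho)$,
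\begin{equation}\label{state}
p^{t_i}_b=\begin{cases}1-I_b&\text{if $b\in W_j$ for some $j<i$ and $b\notin V_1\cup\dots\cup V_{i-1}$},\\ p_b&\text{if $b$ is passive},\\ \text{a constant}&\text{otherwise.}\end{cases}
\end{equation}
On registers this holds at every regular site. Recall that $K$ annihilates constants.

\begin{lemma}\label{lem:sort}
One can remove from $W_i$ a set of mass at most $\kappa|W_i|$, containing its irregular sites, so that the other sites have the following property. If $\alpha$ is selected in phase $i$ while $\alpha'$ is unselected, then $\xi^{t_i}_\alpha\ge\xi^{t_i}_{\alpha'}-\kappa\sigma$.
\end{lemma}
\begin{proof}
Restrict the path $\xi^s-\xi^{t_i}$ to $W_i$ and to the last period described in Lemma \ref{lem:clock}(b). It satisfies $[\,\cdot\,]\le2\ell|W_i|+C\ell\sqrt{Q\rho}$. By \eqref{RM}, its maximum exceeds $\kappa\sigma/3$ on mass at most $C\ell^4G|W_i|/(\kappa\sigma)^2\le\kappa|W_i|/2$. Remove these sites and the irregular ones. All blocks of $W_i$ have the same level, so the claim follows from \eqref{score}.
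\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: the gates}

Let $i$ be a mediator phase, and for $b\in W_i$ put
\[
\xi_b=\xi^{t_i}_b=\sum_{a\in\mathcal A_i}K_{ba}p^{t_i}_a .
\]
By \eqref{meas} and Lemma \ref{lem:K}(c), given $\F_{i-1}$ these are independent centered Gaussian fields on $H$. Their variance $\sigma_i^2$ is the same at all sites. Under the assumptions of the last subsection, \eqref{state} shows that the sources contribute $(1+o(1))L/32$ to $\sigma_i^2$. The other blocks contribute at most $\sum_a\|\tilde p^{t_i}_a\|^2\le RY+3B\eta G+1\le0.004\,\sigma^2$. Thus $\sigma_i=(1\pm0.01)\sigma$.

On the $\F_{i-1}$-measurable event $\sigma_i=(1\pm0.01)\sigma$ define
\[
\psi_b=\Phi(\xi_b/\sigma_i),\qquad\psi_b'=\sigma_i^{-1}\Phi'(\xi_b/\sigma_i).
\]
Off this event let both be zero. Apply Hoeffding's inequality to the $G$ independent blocks, noting that $\kappa^4G=R^{15}$. With high probability, in every mediator phase,
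\begin{equation}\label{batch}
\sum_{b\in W_i}\av\psi_b=G(\eta\pm\kappa),\qquad\sum_{b\in W_i}\av\psi_b'=G(\eta'\pm\kappa)/\sigma_i,
\end{equation}
and the sites with $|\xi_b(k)/\sigma_i-\beta|\le\kappa$ have mass at most $2\kappa G$. Let $\mathcal G$ be the event that these bounds, \eqref{locked} and Lemma \ref{lem:K}(d) all hold.

On $\mathcal G$, discard the sites just mentioned and those removed in Lemma \ref{lem:sort}. On the remaining sites of $W_i$, $\psi$ takes only the values $0$ and $1$, and by that lemma $I-\psi$ does not take both signs. Since $\sum_b\av(I_b-\psi_b)=O(\kappa G)$, we conclude that
\begin{equation}\label{close}
\sum_{b\in W_i}\|I_b-\psi_b\|^2\le C\kappa G .
\end{equation}

For an active register $o$, let $\xi_o=\xi_o^{t_i}$, where $W_i=\{o\}$. Let $\xi^{\rm src}_o=\sum_aK_{oa}p_a$, with the sum over the sources.

\begin{lemma}\label{lem:gate}
With high probability there is a copy $y$ with the following properties. For $o=(\inn,y)$ we have $\|\xi_o-\xi^{\rm src}_o\|\le2\sigma/R$. For every gate $z$ and $o=(z,y)$, outside a set of mass $\ell^{-2C_0}$,
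\begin{equation}\label{field}
\xi_o(k)={\rm const}+\tfrac12\gamma_0\one_{H_0}(k)-\gamma_1I_{(z^1,y)}(k+h^1)-\gamma_2I_{(z^2,y)}(k+h^2)\pm\gamma/10,
\end{equation}
where the numbers $\gamma_j=(1\pm0.02)\gamma$ do not depend on $k$.
\end{lemma}
\begin{proof}
\emph{Step 1: the errors.} For $o=(z,y)$ write
\begin{equation}\label{split}
\xi_o=\xi^{\rm src}_o-\sum_bK_{ob}\psi_b+{\rm err}_o,
\end{equation}
where $b$ runs over the mediators of $z$. There are none if $z=\inn$. On $\mathcal G$, by \eqref{state}, ${\rm err}_o$ has three parts. We bound the sum over all $o$ of their squared norms.

The first part is the contribution of the registers at the relevant time. There are at most $RY$ registers, so \eqref{RM} and Lemma \ref{lem:K}(d) give the bound $C\ell^4(RY)^2$. The second is $\sum_bK_{ob}(\psi_b-I_b)$. By \eqref{close} it contributes at most $C\ell^2\kappa Q^2$ for each of the at most $R$ gates. The third comes from a set of mass $O(\rho)$ and contributes at most $C\ell^2Q^2\rho$. Altogether,
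\begin{equation}\label{err}
\sum_o\|{\rm err}_o\|^2\le C\ell^4YLR^{-3}\le Y\sigma^2/R^2 .
\end{equation}

\emph{Step 2: one mediator.} Fix a gate $z$, a register $o=(z,y)$ and $k\in H$. Let $b\in W_i$ be a mediator of $z$ of class $(z',h,\varepsilon)$, and condition on $\F_{i-1}$. The variables $Z_\omega=\sqrt2K_{bo}(\omega)$, $\omega\ne0$, are independent standard Gaussians. By \eqref{cov} and Gaussian regression,
\[
\xi_b=\xi_b^\circ+\sqrt2\sum_{\omega\ne0}\hat\Theta_b(\omega)Z_\omega\chi_\omega,\qquad\Theta_b=\tfrac12\big(\tilde p^{t_i}_o+\varepsilon\,\tilde p^{t_i}_{(z',y)}(\cdot+h)\big),
\]
with $\xi_b^\circ$ independent of $Z$. Note that $\|\Theta_b\|\le1$. Condition also on $\xi_b^\circ$. Then $(K_{ob}\psi_b)(k)=\langle Z,F(Z)\rangle$, where
\[
F_\omega=\frac{\chi_\omega(k)\hat\psi_b(\omega)}{\sqrt2},\qquad\frac{\partial F_\omega}{\partial Z_{\omega'}}=\chi_\omega(k)\,\hat\Theta_b(\omega')\,\widehat{\psi_b'}(\omega+\omega').
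\]
Consequently
\[
|F|^2\le\tfrac12\av\psi_b,\qquad\tr DF=\Theta_b(k)\av\psi_b',\qquad\|DF\|_{\rm HS}\le\|\Theta_b\|\|\psi_b'\|\le\frac3{\kappa\sigma}.
\]
Put $X_b=(K_{ob}\psi_b)(k)-\Theta_b(k)\av\psi_b'$ and $S_b=\frac14\av\psi_b+9/(\kappa\sigma)^2$. Lemma \ref{lem:gauss} gives
\[
\E[\exp(\lambda X_b-\lambda^2S_b)\mid\F_{i-1}]\le1\qquad(|\lambda|\le\kappa\sigma/6).
\]

\emph{Step 3: all mediators of a gate.} The pairs $(X_b,S_b)$ in one batch are conditionally independent and $\F_i$-measurable. Hence $\E\exp(\lambda\sum X_b-\lambda^2\sum S_b)\le1$, with sums over all mediators of $z$. On $\mathcal G$ we have $\sum S_b\le\sigma^2$ by \eqref{batch}. Take $|\lambda|=\beta/(160000\sigma)$ and use \eqref{gamma}. This gives
\[
\P\Big(\Big\{\big|\sum X_b\big|>\gamma/40\Big\}\cap\mathcal G\Big)\le2R^{-a_1}
\]
for an absolute constant $a_1>0$. The same bound holds for $\xi^{\rm src}_o(k)$, which is Gaussian with variance at most $2\sigma^2$.

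Call $(o,k)$ \emph{noisy} if one of these two quantities exceeds $\gamma/40$ in modulus. There are at most $\ell^{C_0}$ gates. If $A_0$ is large, Markov's inequality shows that with high probability the noisy sites have total mass at most $YR^{-a_1/2}$. Together with \eqref{err}, this yields a copy $y$ whose noisy sites have mass at most $3R^{-a_1/2}$ and for which $\sum_z\|{\rm err}_{(z,y)}\|^2\le3\sigma^2/R^2$. The assertion about the input register follows.

\emph{Step 4: the signal.} For this $y$, outside mass $3R^{-a_1/2}+3R^{-2}$, equation \eqref{split} gives
\[
\xi_o(k)=-\sum_b\Theta_b(k)\av\psi_b'\pm(\gamma/20+\sigma).
\]
Here $\sigma=o(\gamma)$. Put $I_{(*,y)}=\frac12\one_{H_0}$. By \eqref{state}, if the two sites involved are regular, then
\[
-\Theta_b(k)=\tfrac12\varepsilon\,\tilde I_{(z',y)}(k+h)+O(\rho).
\]
By \eqref{batch} and \eqref{gamma}, the sum of $\frac12\av\psi_b'$ over one class is $(1\pm0.02)\gamma$. Summing over the three classes proves \eqref{field}.
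\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: the wrong selection}

Let $y$ be the copy given by Lemma \ref{lem:gate}, and write $I_z=I_{(z,y)}$.

\paragraph{The gates are evaluated.} Fix a gate $z$. Discard from the block $(z,y)$ the sites excluded in Lemmas \ref{lem:sort} and \ref{lem:gate}. They have mass at most $2\ell^{-2C_0}$. Call a remaining site $k$ \emph{low} if $I_{z^1}(k+h^1)$ or $I_{z^2}(k+h^2)$ equals $1$. Otherwise call it \emph{high} if $k\in H_0$ and \emph{middle} if $k\notin H_0$.

By \eqref{field}, the values of $\xi_{(z,y)}$ on these three sets are separated by gaps of at least $\gamma/4$. By Lemma \ref{lem:sort}, high sites are selected before middle sites, and middle sites before low sites. The high sites have mass at most $1/4$. High and middle sites together have mass at least $1-2\cdot\frac3{10}-o(1)$. The quota $3/10$ lies strictly between these numbers. So all high sites are selected and no low site is. Hence the restrictions of the $I_z$ to $H_0$ satisfy \eqref{nor} outside a fraction $\ell^{-C_0}$ of $H_0$.

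\paragraph{The input is correlated with the Gram matrix.} Define on $H$
\[
g=\frac1{\sqrt{Ln}}\sum_{a\text{ source}}\ \sum_{\omega\ne0}K_{(\inn,y),a}(\omega)\chi_\omega .
\]
Then $\xi^{\rm src}_{(\inn,y)}=\frac14\sqrt L\,Ug=\sqrt2\,\sigma\,Ug$. For a fixed copy, each $U_{j+1}\cdots U_\nu g$ is distributed as $n$ independent standard normals minus their mean. There are only $\ell^{O(1)}$ copies. So with high probability, for all copies at once, these functions are bounded by $\ell$, and the empirical distributions of $Ug$ on $H$ and on $H_0$ are asymptotically standard normal, together with their second moments.

Let $x_0$ satisfy $\P(Z>x_0)=3/10$. By Lemmas \ref{lem:sort} and \ref{lem:gate}, $I_\inn$ differs from the indicator of $\{Ug>x_0\}$ on mass $o(1)$. The mean of $I_\inn\,Ug$ over $H_0$ is therefore $\E[Z\one_{Z>x_0}]+o(1)>1/3$. Lemma \ref{lem:circuit} now provides a gate $z$ with
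\begin{equation}\label{corr}
|\av(\one_{H_0}I_z\,g)|\ge\ell^{-4}/4 .
\end{equation}

\paragraph{A target wins.} Since $|g|\le\ell$, \eqref{corr} shows that the block $o=(z,y)$ has high sites. Let $s$ be the time of the first regular selection from $o$, and let $s'$ be the time at which its last high site is selected. Let $F=p^s_o-p^{s'}_o$. Then $F$ differs from $\one_{H_0}I_z$ on mass $O(\ell^{-2C_0})$, so $|\av(Fg)|\ge\ell^{-4}/5$. We have
\[
\sum_{a\text{ source}}(K_{a,(\inn,y)}F)(0)=\sqrt{Ln}\,\av(Fg).
\]
Hence some source $a$ satisfies $|(K_{a,(\inn,y)}F)(0)|\ge\ell^{-4}\sqrt{n/L}/5$.

Let $b$ be the target $(z,a)$, and let $\alpha=(b,0)$. Then $\alpha\notin T$. The tags were chosen so that
\[
\bar\theta_b\theta_o=\zeta_\inn^2\zeta_a^2\zeta_y^2=\bar\theta_a\theta_{(\inn,y)} .
\]
Thus $E_{bo}=E_{a,(\inn,y)}$, and $\|K_{bo}-K_{a,(\inn,y)}\|\le2/\Lambda$. Between times $s$ and $s'$ only mass $O(\rho)$ is selected outside $o$. The row of $J$ belonging to $b$ is zero. Using \eqref{rem}, the bound $|v_\alpha|\le\sqrt n\|v\|$ and \eqref{tau}, we obtain
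\[
|\re\langle r_s-r_{s'},a_\alpha\rangle|\ge\tau\sqrt n\Big(\frac1{5\ell^4\sqrt L}-C\ell\sqrt{Q\rho}-\frac{C\sqrt Q}\Lambda\Big)\ge\frac{\tau\sqrt n}L>4 .
\]
So at one of the times $s,s'$ the score of $\alpha$ exceeds $2$. At both times the restricted run selects a regular site. By \eqref{score} and Lemma \ref{lem:clock}(c), every score in $T$ is then below $2$. Hence OMP fails for every $\Gamma\supset\Gamma_0$.

We have shown that failure has conditional probability $1-o(1)$ given $\mathcal E$. By Lemma \ref{lem:plant} its probability is at least $\frac12\exp(-\Lambda^4)\ge\exp(-\ell^A)$, provided $A$ is large enough. \qed

\section{Conclusions and future work}

For the discrete Fourier model in arbitrary dimension, $M$ steps of OMP need $M^2$ samples up to powers of $\log(D/\epsilon)$, whether the guarantee is to hold for all signals or for one. Basis Pursuit, and OMP with additional steps, need only $M$ up to such factors. The dependence between the steps of OMP, which stopped the analysis in \cite{KR} after the first step, can thus change the answer.

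Theorem \ref{thm:main} concerns worst-case coefficients, and its constant $A$ is very large. It is consistent with the good performance on random signals observed in \cite{KR}.

Two questions remain open. First, our gates use many characters with the same non-trivial square. These do not exist on the torus or on a cyclic group, so Conjecture \ref{conj} may still hold there. Any proof would have to use a property of these groups that $\Z_4^d$ lacks. Second, the clock is created by a rare event. We do not know whether a fixed trigonometric polynomial can make OMP fail with constant probability from $M^{1+\delta}$ samples, with $\delta>0$ and $\log D=M^{o(1)}$. By Theorem \ref{thm:bos}, boundedness and orthogonality alone cannot exclude this.

\end{document}
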